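\documentclass{amsart}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of the planar Blaschke-Santal\'{o} inequality]
{A Fourier series proof of the stability of the planar Blaschke-Santal\'{o} inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applying Parseval's identity to one complex-valued function, we prove that the planar Blaschke-Santal\'{o} inequality is stable in the Banach-Mazur distance with the optimal exponent $1/2$. No symmetry or smoothness is assumed.
\end{abstract}

\maketitle

\section{Introduction}
We work in the Euclidean plane, with inner product $\langle\cdot,\cdot\rangle$, unit disk $B$ and area $V$. Let $\mathcal{K}^2$ be the class of planar \emph{convex bodies}, that is, of compact convex sets having interior points. The support function of $K\in\mathcal{K}^2$ is $h_K(u)=\max_{x\in K}\langle x,u\rangle$. When the origin is interior to $K$, the polar body is
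\[K^{\ast}=\{y\in\mathbb{R}^2: h_K(y)\leq 1\}.\]
For an interior point $x$ of $K$ put $K^x=(K-x)^{\ast}$. The function $x\mapsto V(K^x)$ has exactly one minimizer $s$, the Santal\'{o} point of $K$. According to the Blaschke-Santal\'{o} inequality \cite{Santalo},
\[V(K^s)V(K)\leq\pi^2,\]
and ellipses are the only extremal bodies. We measure the deviation of $K$ from an ellipse by the Banach-Mazur distance
\[d_{\mathcal{BM}}(K,B)=\min\{\lambda\geq1: K-x\subseteq\Phi(B-y)\subseteq\lambda(K-x),\ \Phi\in GL(2),\ x,y\in\mathbb{R}^2\}.\]
Neither this distance nor the product $V(K^s)V(K)$ changes when $K$ is replaced by an affine image. We shall prove the following.

\begin{thmA}
Let $0<\varepsilon<10^{-5}$. Every $K\in\mathcal{K}^2$ with $V(K^s)V(K)\geq\frac{\pi^2}{1+\varepsilon}$ satisfies
\[d_{\mathcal{BM}}(K,B)\leq 1+250\,\varepsilon^{\frac12}.\]
\end{thmA}

This contains both assertions of the main theorem of Ivaki \cite{Ivaki}, which gives the exponent $1/2$ for origin-symmetric bodies and $1/4$ in general, with unspecified constants. To our knowledge the exponent $1/2$ is new for non-symmetric bodies, and Remark \ref{rem: sharp} shows that it is optimal. The earlier planar exponents, $1/3$ and $1/6$ respectively, are due to B\"{o}r\"{o}czky and Makai \cite{BM1}; for higher dimensions see B\"{o}r\"{o}czky \cite{B} and Ball and B\"{o}r\"{o}czky \cite{BB}. For origin-symmetric bodies, estimates of order $\varepsilon^{1/2}$ for the volume of the symmetric difference were recently obtained by B\"{o}r\"{o}czky and Makai \cite{BM2} in the plane, and by B\"{o}r\"{o}czky, Patsalos and Saroglou \cite{BPS} in all dimensions.

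The proof in \cite{Ivaki} combines the existence and regularity theory of the Minkowski problem, Lutwak's consequence of the affine isoperimetric inequality, Groemer's stability theorem for mixed areas, and a comparison theorem for ellipses. Non-symmetric bodies are then handled by the symmetrization theorems of B\"{o}r\"{o}czky and of Meyer and Pajor. We use none of these results, nor the Blaschke-Santal\'{o} inequality itself. Instead we write the support function $h$ as the modulus of $w=he^{i\varphi}$, where $\varphi'=h^{-2}$. The Blaschke-Santal\'{o} deficit of $K$ is then exactly the Wirtinger deficit of $w$, and $w$ is automatically orthogonal to $h^{-3}$. These two identities force $w$ to be close to its first harmonic, whose modulus is the support function of an ellipse.

Several ingredients have precedents. The use of Fourier series for isoperimetric problems goes back to Hurwitz; see \cite{Groemer}. The curve $(\varphi')^{-1/2}e^{i\varphi}$ is the standard lift of a circle diffeomorphism in the theory of Hill's equation. Tabachnikov \cite{Tab} describes this lift, and explains how inequalities for Hill's equation and R.~Schwartz's inequality for the Schwarzian derivative relate to the symmetric Blaschke-Santal\'{o} inequality. Analytic proofs of the planar inequality under the condition (\ref{e: santalo}) below are given in \cite{CHLYZ,NZ}, and stability of the related reverse Sobolev inequalities is studied in \cite{GYZ,Konig}. The measure $h^{-3}d\theta$ is proportional to the surface area measure of the curvature image of $K$, which is central to \cite{Ivaki}. Lemma \ref{lem: position} amounts to putting that body in Petty's minimal surface area position \cite{Petty}, although we never need to construct it.

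\section{Background material}
We identify $\mathbb{R}^2$ with $\mathbb{C}$ and write $u=e^{i\theta}$, $h(\theta)=h_K(u)$ and $d\sigma=d\theta/2\pi$. Integrals in $\theta$ are over $[0,2\pi]$ unless otherwise indicated. If the origin is interior to $K$, then $h$ is positive and Lipschitz, the radial function of $K^{\ast}$ is $1/h$, and the classical area formulas (see \cite{Groemer,Sch}) read
\begin{equation}\label{e: areas}
V(K)=\pi\int(h^2-h'^2)\,d\sigma,\qquad V(K^{\ast})=\pi\int h^{-2}\,d\sigma.
\end{equation}
If the Santal\'{o} point is the origin, then differentiating $V(K^x)=\pi\int(h-\langle x,u\rangle)^{-2}d\sigma$ at $x=0$ gives
\begin{equation}\label{e: santalo}
\int e^{i\theta}h^{-3}\,d\sigma=0.
\end{equation}
A linear map can be used to remove the next harmonic of $h^{-3}$ as well.

\begin{lemma}\label{lem: position}
After a suitable affine transformation, any $K\in\mathcal{K}^2$ has its Santal\'{o} point at the origin, $V(K^{\ast})=\pi$, and the probability measure $\mu$ proportional to $h^{-3}d\sigma$ satisfies
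\begin{equation}\label{e: moments}
\int e^{ik\theta}\,d\mu=0\qquad\text{for }k=\pm1,\pm2.
\end{equation}
In this position, $h\geq\frac{1}{4\pi}$.
\end{lemma}

\begin{proof}
Translate and dilate $K$ so that $s=0$ and $V(K^{\ast})=\pi$. Both conditions are preserved by $SL(2)$. The function $\Phi\mapsto\int_{K^{\ast}}|\Phi y|\,dy$ is a norm on the $2\times2$ matrices, so it attains a minimum on the closed set $SL(2)$. Since $\Phi K^{\ast}=(\Phi^{-t}K)^{\ast}$, we may assume that the identity is a minimizer. Differentiating along $\Phi=e^{\tau T}$, with $T$ symmetric and traceless, we find
\[0=\int_{K^{\ast}}\frac{\langle Ty,y\rangle}{|y|}\,dy=\frac13\int\langle Tu,u\rangle h^{-3}\,d\theta.\]
Both $\cos2\theta$ and $\sin2\theta$ have the form $\langle Tu,u\rangle$. Together with (\ref{e: santalo}), this proves (\ref{e: moments}).

As $\int h^{-2}d\sigma=1$, Jensen's inequality gives $\int h^{-3}d\sigma\geq1$, and hence $\int h\,d\mu\leq1$. If $rv\in K$ with $r\geq0$ and $|v|=1$, then
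\[h\geq r\max\{\langle v,u\rangle,0\}\geq\tfrac r2\left(\langle v,u\rangle+\langle v,u\rangle^2\right).\]
By (\ref{e: moments}) the right-hand side has $\mu$-integral $r/4$, so $K\subseteq4B$. Consequently $K^{\ast}$ contains the triangle with vertices $\pm iu/4$ and $u/h(\theta)$. Its area is $1/(4h(\theta))$, and this is at most $V(K^{\ast})=\pi$.
\end{proof}

\section{Proof of the main theorem}
Put $K$ in the position of Lemma \ref{lem: position}. The hypothesis becomes
\[\delta:=1-\frac{V(K)}{\pi}\leq1-\frac{1}{1+\varepsilon}<\varepsilon.\]
Define
\[\varphi(\theta)=\int_0^{\theta}h(t)^{-2}\,dt,\qquad w=he^{i\varphi}.\]
Since $V(K^{\ast})=\pi$, we have $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$. Thus $w$ is a $2\pi$-periodic Lipschitz function, and its Fourier series $w=\sum_{k\in\mathbb{Z}}c_ke^{ik\theta}$ converges absolutely. Set
\[S=\sum_{|k|\geq2}(k^2-1)|c_k|^2.\]
Almost everywhere $w'=(h'+ih^{-1})e^{i\varphi}$, so Parseval's identity and (\ref{e: areas}) yield
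\begin{equation}\label{e: deficit}
S-|c_0|^2=\int(|w'|^2-|w|^2)\,d\sigma=\int(h'^2+h^{-2}-h^2)\,d\sigma=\delta.
\end{equation}

To control $c_0$, observe that $wh^{-3}=\varphi'e^{i\varphi}$ is the derivative of the periodic function $-ie^{i\varphi}$. Hence $\int w\,d\mu=0$, which by (\ref{e: moments}) means that
\[c_0=-\sum_{|k|\geq3}c_k\int e^{ik\theta}\,d\mu.\]
Each of these integrals has modulus at most $1$. Moreover, by telescoping,
\[\sum_{|k|\geq2}\frac{1}{k^2-1}=\frac32,\qquad\sum_{|k|\geq3}\frac{1}{k^2-1}=\frac56.\]
The Cauchy-Schwarz inequality therefore gives $|c_0|^2\leq\frac56S$, and (\ref{e: deficit}) implies
\begin{equation}\label{e: gap}
S\leq6\delta,\qquad|c_0|^2\leq5\delta.
\end{equation}

Let $A$ be the real-linear map $z\mapsto c_1z+c_{-1}\bar z$ of the plane. Using $|w|=h$, the Cauchy-Schwarz inequality once more, and (\ref{e: gap}), we get for every $\theta$
\[\big|h-|Au|\big|\leq|w-Au|\leq|c_0|+\sum_{|k|\geq2}|c_k|\leq|c_0|+\left(\tfrac32S\right)^{\frac12}\leq6\,\delta^{\frac12}.\]
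Since $h\geq\frac1{4\pi}$, the right-hand side is at most $\eta h$, where $\eta=24\pi\varepsilon^{1/2}<\frac13$. Now $|Au|$ is the support function of $A^tB$, so
\[(1-\eta)K\subseteq A^tB\subseteq(1+\eta)K.\]
In particular $A$ is invertible, and
\[d_{\mathcal{BM}}(K,B)\leq\frac{1+\eta}{1-\eta}\leq1+3\eta\leq1+250\,\varepsilon^{\frac12}.\]
This proves the theorem. \qed

\begin{remark}
The derivation of (\ref{e: gap}) does not use the hypothesis on the volume product. It thus shows that $\delta\geq0$ for every $K\in\mathcal{K}^2$, which is the Blaschke-Santal\'{o} inequality. If $\delta=0$, then $h=|Au|$ and $K$ is an ellipse.
\end{remark}

\begin{remark}\label{rem: sharp}
The exponent $1/2$ cannot be increased, even for origin-symmetric bodies. For $0<\tau<\frac1{15}$, the function $h=1+\tau\cos4\theta$ satisfies $h''+h>0$, so it is the support function of an origin-symmetric body $K$. By (\ref{e: areas}) and Jensen's inequality, $V(K)=\pi(1-\frac{15}{2}\tau^2)$ and $V(K^{\ast})\geq\pi$. Hence $V(K^s)V(K)\geq\frac{\pi^2}{1+\varepsilon}$ with $\varepsilon=8\tau^2$.

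Let $\lambda=d_{\mathcal{BM}}(K,B)$. Comparing widths in the definition of $\lambda$, we obtain an origin-centered ellipse whose support function $g$ satisfies $h\leq g\leq\lambda h$. For such an ellipse, $g(\theta)^2+g(\theta+\frac\pi2)^2$ is constant. Evaluating at $\theta=0$ and $\theta=\frac\pi4$ gives $1+\tau\leq\lambda(1-\tau)$, and so
\[d_{\mathcal{BM}}(K,B)\geq1+2\tau=1+(\varepsilon/2)^{\frac12}.\]
\end{remark}

\end{document}
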